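\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A reciprocity law for modular branching in the spin groups}
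\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $X=\Spin_{N-1}\subset Y=\Spin_N$ in odd characteristic $p$. Cavallin and Testerman for even $N$, and Ford for odd $N$, found families of irreducible $Y$-modules with one or two $X$-composition factors, defined by congruences on the highest weight. We show that the residues in these congruences are the coordinates of a highest weight $r$ for a second spin group. For almost all spin weights $\lambda$ with a given first coordinate, the entire socle of $L_Y(\lambda)|_X$ is read off from the socle of the tensor product of $L(r)$ with the spin module; the known families are the case $r=0$. Conversely, we reduce the socle problem for arbitrary highest weights to this tensor product problem, so that the two problems are equivalent. Finally, we prove that the characters of the Cavallin--Testerman modules determine all irreducible characters in types $A$, $B$ and $D$.
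\end{abstract}

\section{Introduction}

Throughout, $K$ denotes an algebraically closed field of characteristic $p>2$. The classification of the maximal connected subgroups of the classical groups, by Dynkin \cite{Dyn} in characteristic zero and by Seitz \cite{Sei} in positive characteristic, rests on knowing which irreducible modules remain irreducible on a subgroup. Testerman \cite{Tes} answered the same question for the exceptional groups. A particularly rich supply of examples comes from the embedding
$$X=\Spin_{N-1}(K)\subset Y=\Spin_N(K).$$
For $N=2n+2$, Cavallin and Testerman \cite{CT} corrected Seitz's list. They proved that a non-trivial irreducible $KY$-module with $p$-restricted highest weight is irreducible for $X$ exactly when, up to a graph automorphism, the coefficients $a_1,\ldots,a_{n+1}$ of that weight satisfy $a_n\neq0=a_{n+1}$ and
\begin{equation}\label{eq:CT}
a_i+a_j+j-i\equiv0\pmod p
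\end{equation}
for any two consecutive non-zero coefficients $a_i,a_j$. For odd $N$, Ford \cite{Ford} had found a similar family of modules with two $X$-composition factors, and Cavallin \cite{Cav} later determined all such modules.

These theorems lead to two questions. The first is what the congruences mean, and what happens when they fail. The restriction is then often not completely reducible, and the \emph{modular branching problem} asks for its socle. For $\GL_{n-1}\subset\GL_n$, Kleshchev \cite{Kle} solved this problem in the first level of the restriction; see \cite{BKS,Shc} for results on higher levels. The second question is how large the new modules are, or more precisely, what their characters are. We address both questions by passing to a second spin group, whose rank does not depend on $N$.

\subsection*{Statement of results}

Write the weights of $\Spin_N$ in the usual orthogonal coordinates $\varepsilon_1,\ldots,\varepsilon_{\lfloor N/2\rfloor}$. A \emph{spin weight} is one whose coordinates lie in $\frac12+\Z$. Put
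$$\omega=(\tfrac12,\ldots,\tfrac12),\qquad \varpi_i=\varepsilon_1+\cdots+\varepsilon_i .$$
Let $\sigma$ change the sign of the last coordinate if $N$ is even, and be the identity if $N$ is odd. Up to $\sigma$, the dominant spin weights with first coordinate at most $k+\frac12$ are the weights
$$\lambda(c)=\omega+\varpi_{c_1}+\cdots+\varpi_{c_k},$$
where $c$ runs over the set $C_{k,N}$ of integer sequences $0\le c_1\le\cdots\le c_k\le N/2$.

Let $G=\Spin_{2k+1}(K)$ with $k\ge1$, with simple roots $\alpha_1,\ldots,\alpha_k$ ($\alpha_k$ short), and let $S$ be its spin module. For $I\subseteq\{1,\ldots,k\}$, put $\xi_I=\omega-\sum_{j\in I}\varepsilon_j$. These are the weights of $S$. Let $c^I$ be obtained from $c$ by subtracting $1$ from $c_j$ for each $j\in I$.

\begin{defn}
The \emph{gaps} of $c\in C_{k,N}$ are $g_j=c_{j+1}-c_j$ for $j<k$, and $g_k=N-2c_k$. We call $c$ \emph{spread} if $c_1\ge1$ and all its gaps are at least $7p^2(2k+1)$. The \emph{residue weight} of $c$ is the $p$-restricted weight $r$ of $G$ such that
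$$\langle r,\alpha_j^\vee\rangle\equiv-(g_j+2)\pmod p\qquad(1\le j\le k).$$
\end{defn}

For fixed $k$ and $p$, the proportion of spread sequences in $C_{k,N}$ tends to $1$ as $N\to\infty$. Every $p$-restricted weight of $G$ is the residue weight of a spread sequence, for either parity of $N$.

\begin{thm}\label{thm:1}
Let $c\in C_{k,N}$ be spread, with residue weight $r$, and let $V=L_Y(\lambda(c))$. The socle of $V|_X$ is multiplicity-free. Its constituents are the modules $L_X(\lambda(c^I))$ and $L_X(\sigma\lambda(c^I))$, where $I$ runs over the subsets of $\{1,\ldots,k\}$ for which
$$L_G(r)\otimes S\ \text{ has an irreducible submodule of highest weight }\ r+\xi_I .$$
\end{thm}

There is no restriction on the level $|I|$, nor on the size of $p$ relative to $k$ or $N$. For the weight $\lambda(c)$, the congruences \eqref{eq:CT} say precisely that $r=0$, and so do those of Ford when $N$ is odd. Thus both sets of congruences express the fact that $K\otimes S$ is irreducible. When they fail, the residues by which they fail still determine the whole socle.

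The next result follows by taking $r$ to be a fundamental weight, so that just one congruence fails. It shows that the answer to the branching problem involves arbitrarily high powers of $p$, even for $p$-restricted weights.

\begin{cor}\label{cor:padic}
In Theorem \textup{\ref{thm:1}}, suppose that $r=\varpi_j$ with $1\le j<k$. Let $p^u$ be the highest power of $p$ dividing $k+1-j$, and let $e$ be the least positive integer congruent to $-2(k+1-j)$ modulo $p^{u+1}$. Then a highest weight vector of $V$ generates an irreducible $KX$-submodule if and only if $j<e$.
\end{cor}

\subsection*{Arbitrary highest weights}

Theorem \ref{thm:1} realizes the socle of each $L_G(r)\otimes S$, with $r$ $p$-restricted, as the socle of a restriction. Our second theorem goes in the opposite direction, and applies to all weights.

\begin{thm}\label{thm:2}
Let $H=\Spin_{m-1}(K)\subset G=\Spin_m(K)$ with $m\ge4$.
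\begin{enumerate}
\item If $\lambda=\sum p^i\lambda^i$ and $\mu=\sum p^i\mu^i$, where the $\lambda^i$ and $\mu^i$ are $p$-restricted weights of $G$ and $H$, then
$$\Hom_H(L_H(\mu),L_G(\lambda))\cong\bigotimes_i\Hom_H(L_H(\mu^i),L_G(\lambda^i)).$$
\item Let $r,r'$ be $p$-restricted weights of $G,H$, both or neither of them spin weights. There are an odd integer $N$ and $p$-restricted weights $\eta,\eta'$ of $Y=\Spin_N(K)$, given explicitly in Section \textup{\ref{sec:2}}, such that
$$\Hom_H(L_H(r'),L_G(r))\cong\Hom_Y(L_Y(\eta),L_Y(\eta')\otimes S_N),$$
where $S_N$ is the spin module for $Y$.
\end{enumerate}
\end{thm}

If exactly one of $r,r'$ is a spin weight, the left side in (ii) vanishes because of the action of the centre. So Theorems \ref{thm:1} and \ref{thm:2} give explicit reductions in both directions between the modular branching problem for the spin groups and the problem of finding the socle of $L\otimes S$ in type $B$, for $p$-restricted irreducible modules $L$.

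\subsection*{The characters of the new modules}

Let $N\ge3$ and let $c\in C_{k,N}$ be arbitrary. The character of $L_Y(\lambda(c))$ is an integral combination of the Weyl characters $\chi(\lambda(d))$ and $\chi(\sigma\lambda(d))$ with $d\in C_{k,N}$. When these two differ, only one has the central character of $\lambda(c)$. Let $a_N(c,d)$ denote its coefficient. Write $\kappa_N(c)=(N/2-c_1,\ldots,N/2-c_k)$, a dominant weight of $\Spin_{2k+1}$, and put
$$\widehat N=pN+2(p-1)(2k-1),\qquad \widehat c_j=pc_j+2(p-1)(j-1).$$
Define integers $b(d,e)\ge0$ by the following characteristic zero tensor product decomposition in type $B_k$, where $\rho$ is the half-sum of the positive roots:
$$\chi\big((p-1)\rho\big)\,\chi\big((p-1)\rho+p\kappa_N(d)\big)=\sum_{e\in C_{k,\widehat N}}b(d,e)\,\chi(\kappa_{\widehat N}(e)).$$

\begin{thm}\label{thm:3}
The irreducible $\Spin_{\widehat N}$-module of highest weight $\lambda(\widehat c)$ belongs to the Cavallin--Testerman family if $N$ is even, and to Ford's family if $N$ is odd. For all $d\in C_{k,N}$,
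$$a_N(c,d)=\sum_{e\in C_{k,\widehat N}}b(d,e)\,a_{\widehat N}(\widehat c,e).$$
\end{thm}

\begin{cor}\label{cor:all}
For each odd $p$, the characters of the Cavallin--Testerman modules in characteristic $p$ determine, by a finite procedure, the character of any irreducible module for a simple algebraic group of type $A$, $B$ or $D$ in characteristic $p$.
\end{cor}

\begin{remk}
We do not obtain a combinatorial rule for the socle of $L\otimes S$ in general, and we do not treat $p=2$. Nor do we obtain a closed formula for the characters of the Cavallin--Testerman modules. By Corollary \ref{cor:all}, such a formula would solve the whole character problem in types $A$, $B$ and $D$.
\end{remk}

\subsection*{About the proofs}

We use Howe duality in positive characteristic, due to Donkin \cite{Don} for general linear groups and to Adamovich and Rybnikov \cite{AR} for the other classical groups. It presents each module $L_Y(\lambda(c))$ as the multiplicity space of a tilting module for $G$. In type $A$ this idea was applied to characters by Mathieu and Papadopoulo \cite{MP}, and to branching multiplicities by Brundan and Kleshchev \cite{BK}. The latter authors also related tensor products to restrictions to Levi subgroups \cite{BK2}. The form of the duality that we need is essentially known, and we include a short proof.

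To see socles, and not just multiplicities, we regard $V|_X$ as a functor on tilting modules. Donkin's conjecture that the indecomposable injective modules of the Frobenius kernel lift to tilting modules is false in general \cite{BNPS}. However, a stable version holds for large highest weights, by Parshall and Scott \cite{PS} and Sobaje \cite{Sob}, and Lemma \ref{lem:stable} is a variant of it. The main new step is Proposition \ref{prop:key}, which computes the socle of our functor on the Frobenius kernel. Theorem \ref{thm:3} is inspired by Erdmann's use of the Steinberg module \cite{Erd} to express decomposition numbers of $\GL_n$ through those of symmetric groups.

\section{Preliminaries}

Our reference for the general theory is \cite{Jan}. All modules are rational and finite-dimensional.

\subsection{Notation}

Let $G=\Spin_m(K)$ with $m\ge3$. Fix a maximal torus $\TT$ and the usual positive system. Let $\Lambda^+$ be the set of dominant weights and $w_0$ the longest element of the Weyl group. For $\lambda\in\Lambda^+$ we have the irreducible, Weyl, induced and indecomposable tilting modules $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$. We add the group as a subscript when necessary. We write $G_s$ for the $s$th Frobenius kernel, $Z^{[s]}$ for the $s$th Frobenius twist of $Z$, and $\St_s=L((p^s-1)\rho)$. If $G_1$ acts trivially on $Z$, then $Z^{[-1]}$ is the untwisted module. For a $p$-restricted weight $r$ and any weight $\nu$, put
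$$[r,\nu]=2(p-1)\rho+w_0r+p\nu .$$
Every weight has this form for a unique pair $(r,\nu)$.

For a weight $\xi$ put $\|\xi\|=\max_i|\xi_i|$, and for a module $Z$ let $\|Z\|$ be the maximum of $\|\xi\|$ over its weights. We have $|\langle\xi,\alpha^\vee\rangle|\le2\|\xi\|$ for all roots $\alpha$. Also $\|\xi\|=\xi_1$ for dominant $\xi$, and $\|\rho\|=m/2-1$.

Let $S_m$ be the spin module if $m$ is odd, and the sum of the two half-spin modules if $m$ is even. Since $p\neq2$, the theory of Clifford algebras gives the following. The restriction of $S_{a+b}$ to $\Spin_a\times\Spin_b$ is $S_a\otimes S_b$, unless $a$ and $b$ are both odd, in which case each half-spin module restricts to $S_a\otimes S_b$. Moreover, $S_m\otimes S_m$ has each $\bigwedge^iK^m$ with $i\le m/2$ as a direct summand.

\subsection{Tilting modules}

We use the following facts from \cite[II.4, II.11, II.E]{Jan}.
\begin{itemize}
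\item[(T1)] Tensor products, duals and summands of tilting modules are tilting. We have $\Ext^1_G(A,B)=0$ if $A$ has a Weyl filtration and $B$ has a good filtration.
\item[(T2)] $T(\lambda)$ is injective for $G_s$ if and only if $\lambda\in(p^s-1)\rho+\Lambda^+$.
\item[(T3)] If $A$ and $B$ are tilting and $A$ is injective for $G_1$, then $A\otimes B^{[1]}$ is tilting.
\item[(T4)] The indecomposable injective $G_1\TT$-modules are the $\widehat Q(r)\otimes p\nu$, with $r$ $p$-restricted. Such a module has socle $L(r)\otimes p\nu$ and highest weight $[r,\nu]$.
\end{itemize}
Let $\cT=\cT(G)$ be the category of tilting modules, and $\cT_s=\cT_s(G)$ the subcategory of those injective for $G_s$. By (T2), $\cT_s$ consists of the summands of the modules $\St_s\otimes A$ with $A\in\cT$. It is closed under tensoring with $\cT$. The indecomposable objects of $\cT_{s+1}$ are the $T([r,\nu])$ with $T(\nu)\in\cT_s$.

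The module $S_m$ is a sum of minuscule modules, hence tilting. Each fundamental weight is the highest weight of a summand of $S_m$ or $S_m\otimes S_m$, so every $T(\lambda)$ is a summand of a tensor power of $S_m$. It follows that, for $m\ge4$, restriction to $H=\Spin_{m-1}$ takes $\cT(G)$ into $\cT(H)$, and $\cT_s(G)$ into $\cT_s(H)$.

\begin{lem}\label{lem:small}
Let $D\in\cT_s$, and let $Z$ be a $KG$-module with $2\|Z\|<p^s$. Then $Z\otimes D\in\cT_s$. For each submodule $Z'\subseteq Z$, the submodule $Z'\otimes D$ is a direct summand of $Z\otimes D$.
\end{lem}

\begin{proof}
The weight $(p^s-1)\rho+\xi$ is dominant for every weight $\xi$ of $Z$. By the tensor identity and Kempf's vanishing theorem, $Z\otimes\St_s$ has a good filtration. The same holds for $Z^*$, so $Z\otimes\St_s$ is tilting. It is also injective for $G_s$, and the first assertion follows. Applying it to $Z'$ and $Z/Z'$ and using (T1) gives the second.
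\end{proof}

A homomorphism is \emph{radical} if none of its components between indecomposable summands is an isomorphism. The radical maps form an ideal of $\cT$, and the radical endomorphisms of $A$ form the Jacobson radical of $\End_G(A)$. For $\kappa\in\Lambda^+$ and $A\in\cT$, define
$$\mm_\kappa(A)=\Hom_G(T(\kappa),A)/\{\text{radical maps}\}.$$
Its dimension is the multiplicity of $T(\kappa)$ in $A$. A non-zero $x\in\mm_\kappa(A)$ is represented by a split monomorphism, so there is a map $\psi\colon A\to T(\kappa)$ with $\mm_\kappa(\psi)x\neq0$.

By a \emph{functor} we mean a $K$-linear functor from $\cT$, or from some $\cT_s$, to finite-dimensional vector spaces. Suppose that a functor $F$ is one-dimensional on $T(\kappa)$ and vanishes on all other indecomposable objects. Then $F$ annihilates radical maps, and evaluation at a non-zero element of $F(T(\kappa))$ gives $\mm_\kappa\cong F$.

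\subsection{Howe duality}\label{sec:howe}

Let $G=\Spin_m$ and $Y=\Spin_N$, where $m,N\ge3$ are not both even, and put $k=\lfloor m/2\rfloor$, $n=\lfloor N/2\rfloor$. The orthogonal space $K^m\otimes K^N$ gives a homomorphism $G\times Y\to\Spin_{mN}$. Let $M$ be an irreducible summand of $S_{mN}$, regarded as a module for $G\times Y$. As a $KG$-module, $M$ is a summand of a sum of copies of $S_m^{\otimes N}$. So $M$ is tilting for $G$, and likewise for $Y$.

For $c\in C_{k,N}$ consider the dominant weights
\begin{equation}\label{eq:weights}
\kappa_c=(N/2-c_1,\ldots,N/2-c_k),\qquad \lambda_c=(m-2k)\omega+\varpi_{c_1}+\cdots+\varpi_{c_k}
\end{equation}
of $G$ and $Y$. If one of the two groups has type $D$, its weight in \eqref{eq:weights} is a spin weight, and that weight and its image under $\sigma$ are in different cosets of the root lattice. The weights of $M$ for that group lie in one of these cosets, and those of the other half-spin module lie in the other. In this case we apply $\sigma$ if necessary, so that the weight in \eqref{eq:weights} lies in the coset belonging to $M$. With this convention, we have the classical identity \cite{Mor}
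\begin{equation}\label{eq:cauchy}
\ch M=\sum_{c\in C_{k,N}}\chi_G(\kappa_c)\,\chi_Y(\lambda_c).
\end{equation}
To recall why, let $x_j$ and $y_i$ be the torus coordinates of $G$ and $Y$, and put $u_j=x_j+x_j^{-1}$, $v_i=y_i+y_i^{-1}$. Then $\ch S_{mN}$ is $\prod_{i,j}(u_j+v_i)$, multiplied by $\ch S_m$ if $N$ is odd and by $\ch S_N$ if $m$ is odd. Write the Vandermonde determinant in $u_1,\ldots,u_k,-v_1,\ldots,-v_n$ using the monic polynomials $f_a$, $0\le a<k+n$, defined by
$$f_a(x+x^{-1})=(x^{a+h}-x^{-a-h})/(x^h-x^{-h}).$$
Here $h=1$ if $mN$ is odd, and $h=\frac12$ if $N$ is even; the case of even $m$ is symmetric. Laplace expansion and Weyl's formula give \eqref{eq:cauchy}.

\begin{prop}[cf.\ \cite{AR}]\label{prop:howe}
The map $KY\to\End_G(M)$ is surjective. The indecomposable $KG$-summands of $M$ are the $T(\kappa_c)$ with $c\in C_{k,N}$, and $\mm_{\kappa_c}(M)\cong L_Y(\lambda_c)$.
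\end{prop}

\begin{proof}
Enumerate the pairs $(\kappa_c,\lambda_c)$ as $(\kappa^i,\lambda^i)$, in such a way that $\lambda^i$ is maximal among $\lambda^i,\lambda^{i+1},\ldots$ in the dominance order. The $\kappa^i$ are distinct, and so are the $\lambda^i$. Let $M_i$ be the $KY$-submodule generated by the weight spaces for $\lambda^1,\ldots,\lambda^i$. It is $G$-stable. Since $M$ has a Weyl filtration for $Y$, we obtain inductively
$$M_i/M_{i-1}\cong E_i\otimes\Delta_Y(\lambda^i),\qquad E_i=(M/M_{i-1})_{\lambda^i},$$
and $\ch E_i=\chi_G(\kappa^i)$ by \eqref{eq:cauchy}. If $M/M_{i-1}$ has a good filtration for $G$, then so does its summand $E_i$, and hence $E_i\cong\nabla_G(\kappa^i)$. Then $M/M_i$ is a quotient of one module with a good filtration by another, so it has one too. By induction, $E_i\cong\nabla_G(\kappa^i)$ for all $i$. Now (T1) gives
\begin{equation}\label{eq:weyl}
\Hom_G(\Delta_G(\kappa^i),M)\cong\Delta_Y(\lambda^i).
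\end{equation}

The same argument applies to $M^*$, and shows that $\Hom_G(M,E_i)\cong\Delta_Y(-w_0\lambda^i)$. This module is generated by any non-zero vector of weight $-\lambda^i$. Put $I_i=\Hom_G(M,M_i)$. Then $I_i/I_{i-1}$ embeds as a $KY$-bimodule in $\Delta_Y(\lambda^i)\otimes\Hom_G(M,E_i)$. The projection of $M$ onto its $\lambda^i$-weight space lies in $I_i$ and in the image of $KY$. Its class is $v\otimes\psi$, where $v$ and $\psi$ are non-zero of weights $\lambda^i$ and $-\lambda^i$, so it generates the whole bimodule. By induction each $I_i$ lies in the image of $KY$, which proves surjectivity.

The irreducible $\End_G(M)$-modules are the non-zero $\mm_\kappa(M)$. They are therefore irreducible for $Y$, and they include all the $L_Y(\lambda^i)$, as these are composition factors of $M$. By \eqref{eq:cauchy}, only the $T(\kappa^i)$ can be summands of $M$, so by counting they all are. Finally, restriction $\Hom_G(T(\kappa^i),M)\to\Hom_G(\Delta(\kappa^i),M)$ is surjective, and its kernel consists of radical maps. Hence $\mm_{\kappa^i}(M)$ is a quotient of \eqref{eq:weyl}, and so is isomorphic to $L_Y(\lambda^i)$.
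\end{proof}

Let $\ell_\kappa$ be the linear form on the character ring of $G$ with $\ell_\kappa(\ch A)=\dim\mm_\kappa(A)$ for $A\in\cT$. Applying $\mm_{\kappa_c}$ to each $Y$-weight space of $M$ and using \eqref{eq:cauchy}, we obtain
\begin{equation}\label{eq:char}
\ch L_Y(\lambda_c)=\sum_{d\in C_{k,N}}\ell_{\kappa_c}(\chi_G(\kappa_d))\,\chi_Y(\lambda_d).
\end{equation}

If $F$ is a functor on $\cT(G)$, then $Y$ acts on $F(M)$ through $\End_G(M)$.

\begin{lem}\label{lem:socle}
Every irreducible $KY$-submodule of $F(M)$ is isomorphic to some $L_Y(\lambda_c)$. The multiplicity of $L_Y(\lambda_c)$ in the socle of $F(M)$ is the dimension of
$$\{x\in F(T(\kappa_c)) : F(\alpha)x=0\text{ for every radical map }\alpha\colon T(\kappa_c)\to M\}.$$
\end{lem}

\begin{proof}
By Proposition \ref{prop:howe}, the socle for $Y$ is the socle for $\End_G(M)$, namely the subspace annihilated by the Jacobson radical. The multiplicity of $\mm_{\kappa_c}(M)$ in it is the rank on it of an idempotent projecting $M$ onto a copy of $T(\kappa_c)$.
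\end{proof}

\section{Proof of Theorem \ref{thm:1}}

\subsection{Preliminary considerations}\label{sec:prelim}

In this subsection $G=\Spin_m$, with $m\ge3$ of either parity, and $s$ is any integer with $p^s\ge7m$. The letters $r,r'$ denote $p$-restricted weights. Put
$$P=\bigoplus_rT([r,0]),\qquad \Phi_r(A)=\Hom_{G_1}(L(r),A)^{[-1]},$$
so that $\soc_{G_1}A\cong\bigoplus_rL(r)\otimes\Phi_r(A)^{[1]}$, naturally in $A$. By (T2) and (T4), $P$ is injective for $G_1$ and has every $\widehat Q(r)$ as a summand. Let $R\subseteq\End_{G_1}(P)$ be the $KG$-submodule of maps annihilating $\soc_{G_1}P$. We have
\begin{equation}\label{eq:norms}
\|L(r)\|\le\tfrac12(p-1)(m-2),\qquad\|P\|<pm,\qquad\|R\|\le\|\End_{G_1}(P)\|<2pm .
\end{equation}
If $D\in\cT_s$, then $P\otimes D^{[1]}\in\cT_{s+1}$, by (T3) and the isomorphism $\St_1\otimes\St_s^{[1]}\cong\St_{s+1}$. Comparing highest weights shows that $T([r,\nu])$ is a summand of $P\otimes T(\nu)^{[1]}$. So every object of $\cT_{s+1}$ is a summand of some $P\otimes D^{[1]}$ with $D\in\cT_s$.

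\begin{lem}\label{lem:stable}
Let $T(\nu)\in\cT_s$. Then $\Phi_r(T([r,\nu]))\cong T(\nu)$, and $\Phi_{r'}(T([r,\nu]))=0$ for $r'\neq r$. Consequently $\mm_{[r,\nu]}\cong\mm_\nu\circ\Phi_r$ as functors on $\cT_{s+1}$.
\end{lem}

\begin{proof}
Put $D=T(\nu)$. By Lemma \ref{lem:small} and \eqref{eq:norms}, $\Phi_{r'}(P\otimes D^{[1]})=\Phi_{r'}(P)\otimes D$ lies in $\cT_s$. As $P$ is injective for $G_1$, the $KG$-homomorphism
$$\End_{G_1}(P)^{[-1]}\longrightarrow\bigoplus_{r'}\End_K(\Phi_{r'}(P))$$
is surjective. By Lemma \ref{lem:small}, it splits after tensoring with $D\otimes D^*$. Taking $G$-fixed points, we find that
$$\End_G(A)\longrightarrow\bigoplus_{r'}\End_G(\Phi_{r'}(A))$$
is surjective for $A=P\otimes D^{[1]}$, and hence for its summand $A=T([r,\nu])$.

For this summand $\End_G(A)$ is local. So $\Phi_{r'}(A)$ is non-zero for just one $r'$, and is then indecomposable, say isomorphic to $T(\nu')$. As a $G_1\TT$-module, $A$ is the injective hull of its socle, which is $\widehat Q(r')\otimes T(\nu')^{[1]}$. Its highest weight is $[r',\nu']$, so $(r',\nu')=(r,\nu)$. The last assertion follows because $\mm_\nu\circ\Phi_r$ is one-dimensional on $T([r,\nu])$ and zero on the other indecomposable objects of $\cT_{s+1}$.
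\end{proof}

The next proposition serves for both Theorem \ref{thm:1} and Theorem \ref{thm:2}. Let $H$ be either $G$ or, if $m\ge4$, the subgroup $\Spin_{m-1}$. Let $Z$ be a $KH$-module with $\|Z\|<pm/2$, and let $\nu'$ be a dominant weight of $H$. For $A\in\cT_{s+1}(G)$, put
$$F_Z(A)=\mm_{\nu'}\big(\Hom_{H_1}(Z,A)^{[-1]}\big),\qquad F^0_Z(A)=\mm_{\nu'}\big(\Hom_{H_1}(Z,\soc_{G_1}A)^{[-1]}\big),$$
where $\mm_{\nu'}$ is taken for $H$.

\begin{prop}\label{prop:key}
The functors $F_Z$ and $F_Z^0$ are well defined, and $F_Z^0\to F_Z$ is injective. If $A$ is a summand of $P\otimes D^{[1]}$ with $D\in\cT_s(G)$, then there is a radical map
$$\beta\colon A\longrightarrow P\otimes R^*\otimes D^{[1]}$$
in $\cT_{s+1}(G)$ such that the kernel of $F_Z(\beta)$ is $F^0_Z(A)$.
\end{prop}

\begin{proof}
Let $\beta_0\colon P\to P\otimes R^*$ be adjoint to the evaluation map $R\otimes P\to P$. It is a $KG$-homomorphism. The $G_1$-module $P/\soc_{G_1}P$ embeds in a sum of copies of $P$, so the kernel of $\beta_0$ is exactly $\soc_{G_1}P$. Since $G_1$ acts trivially on $R$, we get an exact sequence of $KH$-modules
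$$0\to\Hom_{H_1}(Z,\soc_{G_1}P)^{[-1]}\to\Hom_{H_1}(Z,P)^{[-1]}\to\big(\Hom_{H_1}(Z,P)\otimes R^*\big)^{[-1]}.$$
By \eqref{eq:norms}, each term has norm less than $7m/2\le p^s/2$. Tensor with $D|_H\in\cT_s(H)$. By Lemma \ref{lem:small}, all terms become tilting, and the images of both maps become direct summands. The sequence therefore stays exact when we apply the additive functor $\mm_{\nu'}$. Writing $A_0=P\otimes D^{[1]}$, this is the sequence
$$0\to F_Z^0(A_0)\to F_Z(A_0)\xrightarrow{\ F_Z(\beta_0\otimes1)\ }F_Z(P\otimes R^*\otimes D^{[1]}).$$
Here $P\otimes R^*\otimes D^{[1]}$ lies in $\cT_{s+1}(G)$, because $(R^*)^{[-1]}\otimes D\in\cT_s(G)$ by Lemma \ref{lem:small}.

Let $\beta$ be the restriction of $\beta_0\otimes1$ to $A$. The kernel of $F_Z(\beta)$ is $F_Z(A)\cap F_Z^0(A_0)=F_Z^0(A)$. Finally, $\beta$ annihilates $\soc_{G_1}A$, so it is injective on no non-zero summand of $A$. Thus it is radical.
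\end{proof}

To compute $F_Z^0$ we need the following lemma.

\begin{lem}\label{lem:triv}
Each of the following modules is zero or is the one-dimensional trivial module:
\begin{enumerate}
\item the $KG$-module $\Hom_{G_1}(L(r),L(r')\otimes S_m)$;
\item the $KH$-module $\Hom_{H_1}(L_H(r'),L_G(r))$, where $m\ge4$, $H=\Spin_{m-1}$, and $r'$ is $p$-restricted for $H$.
\end{enumerate}
If the module in \textup{(i)} is non-zero, then $r'-r$ is a weight of $S_m$.
\end{lem}

\begin{proof}
Let $\mathfrak n_G$ be the sum of the positive root spaces in the Lie algebra of $G$. A $p$-restricted irreducible module is irreducible for $G_1$, and is generated under $\mathfrak n_G$ by a lowest weight vector.

(i) Evaluation at a highest weight vector embeds the module in $\Hom_{\mathfrak n_G}(L(r')^*,S_m)$. Evaluation at a lowest weight vector of $L(r')^*$ embeds this in $S_m$. So each weight $p\zeta$ of the module has multiplicity one, and equals $r'-r+\xi$ for a weight $\xi$ of $S_m$. Two such weights satisfy $p\|\zeta-\zeta'\|\le1$, which forces $\zeta=\zeta'$ as $p>2$. The module thus has dimension at most one, and so is trivial. If it is non-zero, then $\zeta=0$ and $r'-r=-\xi$.

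(ii) Choose $\mathfrak n_H\subset\mathfrak n_G$. It has a complement with a basis $z_i$ of $H$-weights $\varepsilon_i$, where $1\le i\le\lfloor(m-1)/2\rfloor$. By the Poincar\'e--Birkhoff--Witt theorem, $L_G(r)^*/\mathfrak n_HL_G(r)^*$ is spanned by the images of a lowest weight vector under the monomials $\prod z_i^{a_i}$ with $0\le a_i<p$. Hence the subspace of $L_G(r)$ annihilated by $\mathfrak n_H$ has weight multiplicities at most one. Moreover, any two of its weights differ by an integer vector of norm less than $p$. As $p$ is odd, such a vector is $p$ times a weight only if it is zero. We conclude as in (i).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \textup{\ref{thm:1}}]
Take $m=2k+1$, and let $s$ be minimal with $p^s\ge7m$, so that $p^{s+1}<7p^2m$. Put $\kappa=\kappa_N(c)$. Then $\langle\kappa,\alpha_j^\vee\rangle=g_j$ for all $j$. As $c$ is spread, $T(\kappa)\in\cT_{s+1}$. Since $w_0=-1$, we have $\kappa=[r,\nu]$, where $r$ is the residue weight of $c$ and $T(\nu)\in\cT_s$.

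By Proposition \ref{prop:howe}, $V\cong\mm_\kappa(M)$ for a suitable irreducible summand $M$ of $S_{mN}$. The decomposition $K^m\otimes K^N=(K^m\otimes K^{N-1})\oplus K^m$ shows that the restriction of $M$ to $G\times X$ is $S_{m(N-1)}\otimes S$, with $X$ acting trivially on $S$. Hence
\begin{equation}\label{eq:res}
V|_X\cong\bigoplus_{M'}F(M'),\qquad\text{where } F(A)=\mm_\kappa(A\otimes S),
\end{equation}
and $M'$ runs over the one or two irreducible summands of $S_{m(N-1)}$.

Put $B=T(\kappa)\otimes S\in\cT_{s+1}$. Since $c_1\ge1$, we have $\|B\|\le(N-1)/2$. By Proposition \ref{prop:howe}, every indecomposable summand of $B$ is therefore a summand of each $M'$. We claim that
\begin{equation}\label{eq:detect}
\text{if }0\neq x\in F(A),\text{ then }F(\alpha)x\neq0\text{ for some }\alpha\colon A\to B.
\end{equation}
Indeed, choose $\psi\colon A\otimes S\to T(\kappa)$ with $\mm_\kappa(\psi)x\neq0$. As $S$ is self-dual, $\psi$ has an adjoint $\alpha\colon A\to B$, and $\psi$ factors through $\alpha\otimes1$.

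For $\eta\in\Lambda^+$, let $\Sigma(\eta)$ be the subspace of $F(T(\eta))$ annihilated by all radical maps from $T(\eta)$ to tilting modules. The radical maps form an ideal, so by \eqref{eq:detect} it suffices to test the radical maps into $B$. By Lemma \ref{lem:socle}, the socle of $F(M')$ is therefore $\bigoplus_\eta\Sigma(\eta)\otimes\mm_\eta(M')$. If $T(\eta)\notin\cT_{s+1}$, then every map $T(\eta)\to B$ is radical, so $\Sigma(\eta)=0$ by \eqref{eq:detect}.

It remains to consider $F$ on $\cT_{s+1}$. Lemma \ref{lem:stable} identifies it there with the functor $F_Z$ of Proposition \ref{prop:key}, for $H=G$, $Z=L(r)\otimes S$ and $\nu'=\nu$. Note that $\|Z\|<pm/2$. By Lemma \ref{lem:triv}(i), the module $U_{r'}=\Hom_{G_1}(Z,L(r'))$ is trivial of dimension at most one. Using Lemma \ref{lem:stable} again, we get
$$F_Z^0\cong\bigoplus_{r'}U_{r'}\otimes(\mm_\nu\circ\Phi_{r'})\cong\bigoplus_{r'}U_{r'}\otimes\mm_{[r',\nu]}.$$
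This functor annihilates the radical maps of $\cT_{s+1}$, and in particular those into $B$. Hence $F_Z^0(T(\eta))\subseteq\Sigma(\eta)$ for $T(\eta)\in\cT_{s+1}$. The reverse inclusion is given by the map $\beta$ of Proposition \ref{prop:key}. Thus
$$\soc_XF(M')\cong\bigoplus_{r'}U_{r'}\otimes\mm_{[r',\nu]}(M').$$

Since $Z$ and $L(r')$ are self-dual, $U_{r'}\neq0$ if and only if $L(r')$ is a submodule of $Z$. In that case $r'=r+\xi_I$ for some $I$. Lemma \ref{lem:triv}(i), with $r$ and $r'$ interchanged, also shows that every irreducible submodule of $Z$ is $p$-restricted. Finally,
$$[r+\xi_I,\nu]=\kappa-\xi_I=\kappa_{N-1}(c^I).$$
If $N$ is even, there is a single $M'$, and the corresponding summand is $L_X(\lambda(c^I))$. If $N$ is odd, the two modules $M'$ contribute $L_X(\lambda(c^I))$ and $L_X(\sigma\lambda(c^I))$. The theorem now follows from \eqref{eq:res}.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:padic}}]
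A highest weight vector spans the $X$-weight space of weight $\lambda(c)$ in $V$. By Theorem \ref{thm:1} with $I=\emptyset$, we must decide when $L_G(\varpi_j+\omega)$ is a submodule of $L_G(\varpi_j)\otimes S$. As $p$ is odd, $L_G(\varpi_j)=\bigwedge^jK^{2k+1}$ is tilting. The tensor product is thus a self-dual tilting module containing $L_G(\varpi_j+\omega)$ exactly once as a composition factor. So that factor is a submodule if and only if it is a summand, which happens if and only if $\Delta_G(\varpi_j+\omega)$ is irreducible.

Apply \eqref{eq:char} to the pair $(\Spin_3,\Spin_{2k+1})$ and invert the matrix of coefficients. Label the weights of $\Spin_3=\SL_2$ by integers, and put $a=2(k+1-j)$. We find that $\Delta_G(\varpi_j+\omega)$ is reducible if and only if $\chi(a-1)$ occurs in $\ch T(b-1)$ for some $b\in\{a+2,a+4,\ldots,a+2j\}$.

Let $b=\sum_{i=0}^lb_ip^i$ be the $p$-adic expansion, with $b_l\neq0$. The Weyl factors of $T(b-1)$ have dimensions $b_lp^l\pm b_{l-1}p^{l-1}\pm\cdots\pm b_0$; see \cite{Don,TW}. Suppose that one of these is $a<b$. Then the lowest non-zero digit of $b$ is $b_u$. If it carries a minus sign, then $b_up^u=e$ and $b-a\ge2e$. Otherwise $b-a\ge2p^{u+1}>2e$. Conversely, $a+e$ is a positive multiple of $p^{u+1}$, so $b=a+2e$ does give a factor of dimension $a$. Hence the Weyl module is reducible exactly when $e\le j$.
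\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

For (i), write $\lambda=\lambda^0+p\lambda'$ and $\mu=\mu^0+p\mu'$. By Steinberg's tensor product theorem,
$$\Hom_{H_1}(L_H(\mu),L_G(\lambda))\cong\Hom_{H_1}(L_H(\mu^0),L_G(\lambda^0))\otimes\Hom_K(L_H(\mu'),L_G(\lambda'))^{[1]}.$$
The group $H$ acts trivially on the first factor, by Lemma \ref{lem:triv}(ii). Taking fixed points and repeating the argument proves (i).

We turn to (ii). Fix $s$ with $p^s\ge7m$, and put $t=2s$. Let $\delta=0$ if $r$ is a spin weight, and $\delta=\omega$ otherwise. Put
$$\nu=(p^t-1)\rho+p^t\delta,$$
a weight of $G$, and let $\nu'$ be its restriction to $H$. Define $\kappa=[r,\nu]$ for $G$ and $\kappa'=[r',\nu']$ for $H$. Both are dominant spin weights. Let $N$ be the least odd integer with
$$N/2\ge p\|\nu\|+3pm .$$
Both $\kappa$ and $\kappa'$ have norm at most $N/2$. Let $\eta$ and $\eta'$ be the weights of $Y=\Spin_N$ paired with them in Section \ref{sec:howe}, for the pairs $(G,Y)$ and $(H,Y)$. Explicitly,
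$$\eta=\epsilon\,\omega+\sum_j\varpi_{N/2-|\kappa_j|},\qquad\eta'=(1-\epsilon)\,\omega+\sum_j\varpi_{N/2-|\kappa'_j|},$$
where $\epsilon=1$ for odd $m$ and $\epsilon=0$ for even $m$. In each sum the indices are distinct, and the index $(N-1)/2$ can occur only when $\omega$ is absent. So all coefficients of $\eta$ and $\eta'$ are at most $2$, and these weights are $p$-restricted.

Let $M$ be the irreducible summand of $S_{mN}$ that has $T_G(\kappa)$ as a summand. Define a functor on $\cT(G)$ by
$$F(A)=\mm_{\kappa'}(A|_H).$$
The restriction of $M$ to $H\times Y$ is $S_{(m-1)N}\otimes S_N$, with $H$ acting trivially on $S_N$. The module $T_H(\kappa')$ occurs in exactly one irreducible summand of $S_{(m-1)N}$. So Proposition \ref{prop:howe} gives
$$F(M)\cong L_Y(\eta')\otimes S_N .$$
Let $\Sigma\subseteq F(T_G(\kappa))$ be the subspace annihilated by all radical maps $T_G(\kappa)\to M$. By Lemma \ref{lem:socle}, it suffices to prove that $\Sigma\cong\Hom_H(L_H(r'),L_G(r))$.

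The restriction of $\rho$ to $H$ is $\rho_H+\omega$, where $\rho_H$ is the half-sum of the positive roots of $H$. Hence $T_H(\nu')\in\cT_t(H)$ and $T_H(\kappa')\in\cT_{t+1}(H)$. By Lemma \ref{lem:stable} for $H$, the restriction of $F$ to $\cT_{s+1}(G)$ is the functor $F_Z$ of Proposition \ref{prop:key}, with $Z=L_H(r')$. By Lemma \ref{lem:triv}(ii),
\begin{equation}\label{eq:F0}
F_Z^0(A)\cong\bigoplus_{\tilde r}\Hom_H(L_H(r'),L_G(\tilde r))\otimes\mm_{\nu'}(\Phi_{\tilde r}(A)|_H),
\end{equation}
where $\tilde r$ runs over the $p$-restricted weights of $G$. Now $\nu'$ is a maximal weight of $T_G(\nu)|_H$, of multiplicity one. So Lemma \ref{lem:stable} gives
$$F_Z^0(T_G(\kappa))\cong\Hom_H(L_H(r'),L_G(r)).$$
We shall show that $\Sigma=F_Z^0(T_G(\kappa))$.

Consider the map $\beta$ of Proposition \ref{prop:key}, for $A=T_G(\kappa)$ and $D=T_G(\nu)$. By \eqref{eq:norms}, its target has norm less than $3pm+p\|\nu\|\le N/2$. An indecomposable summand of the target that receives a non-zero map from $T_G(\kappa)$ has its weights in the coset of $\kappa$ modulo the root lattice. It is therefore a summand of $M$. Hence $F(\beta)$ annihilates $\Sigma$, and $\Sigma\subseteq F_Z^0(T_G(\kappa))$.

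For the reverse inclusion, put $E=\St_{s+1}\otimes\St_{s+1}$, a module for $G$, and fix an embedding $\iota\colon K\to E$. We claim that
\begin{equation}\label{eq:inj}
F(1\otimes\iota)\colon F(A)\to F(A\otimes E)\ \text{ is injective for every }A\in\cT(G).
\end{equation}
We have $2\|E\|<2mp^{s+1}<p^{t+1}$. By Lemma \ref{lem:small}, the map $1\otimes\iota\colon T_H(\kappa')\to T_H(\kappa')\otimes E$ is a split monomorphism of $KH$-modules. Given $0\neq x\in F(A)$, choose a $KH$-homomorphism $\psi\colon A\to T_H(\kappa')$ with $\mm_{\kappa'}(\psi)x\neq0$. Then $(1\otimes\iota)\psi=(\psi\otimes1)(1\otimes\iota)$ does not annihilate $x$, which proves \eqref{eq:inj}.

By \eqref{eq:inj}, it is enough to show that $F_Z^0(\alpha)=0$ for every radical map $\alpha$ from $T_G(\kappa)$ to an indecomposable summand of $M\otimes E$. Such a summand lies in $\cT_{s+1}(G)$, so has the form $T_G([\tilde r,\tilde\nu])$, and
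\begin{equation}\label{eq:bound}
p\|\tilde\nu\|\le N/2+\|E\|\le p\|\nu\|+3pm+1+mp^{s+1}<p\|\nu\|+p^{t+1}.
\end{equation}
By \eqref{eq:F0} and Lemma \ref{lem:stable}, we may assume that $\tilde r=r$, and it suffices to show that
$$\Phi_r(\alpha)\colon T_G(\nu)\to T_G(\tilde\nu)$$
is zero. Note that $T_G(\nu)=\St_t\otimes L_G(\delta)^{[t]}$ is irreducible. If $\tilde\nu=\nu$, then $\Phi_r(\alpha)$ is a nilpotent endomorphism of an irreducible module, and so is zero.

Suppose that $\tilde\nu\neq\nu$ and $\Phi_r(\alpha)\neq0$. The module $\St_t$ is projective and injective for $G_t$, so the $\St_t$-isotypic part of any $KG$-module is a direct summand. Hence $T_G(\tilde\nu)$ is $\St_t$-isotypic. It follows that $\tilde\nu=(p^t-1)\rho+p^t\gamma$, with $\gamma$ dominant and strictly above $\delta$ in the dominance order. As $\delta\in\{0,\omega\}$, this gives $\|\gamma\|\ge\|\delta\|+1$, and so $\|\tilde\nu\|\ge\|\nu\|+p^t$. This contradicts \eqref{eq:bound}, and completes the proof.\qed

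\section{Proof of Theorem \ref{thm:3}}

In this section $G=\Spin_{2k+1}$. The weights in the following lemma need not be large.

\begin{lem}\label{lem:inflate}
For every $\kappa\in\Lambda^+$ and every virtual character $f$ of $G$,
$$\ell_{[0,\kappa]}\big((\ch\St_1)^2\,f^{[1]}\big)=\ell_\kappa(f).$$
\end{lem}

\begin{proof}
By linearity we may take $f=\ch T(\gamma)$. By (T3), $A=\St_1\otimes\St_1\otimes T(\gamma)^{[1]}$ is tilting. Its highest weight is $[0,\gamma]$, so $T([0,\gamma])$ is a summand of $A$. Since $\St_1$ is self-dual and irreducible for $G_1$, we have $A^{G_1}\cong T(\gamma)^{[1]}$, which is indecomposable. Thus, in a decomposition of $A$ into indecomposable modules, exactly one summand has non-zero $G_1$-fixed points.

On the other hand, by (T2) and (T4), every $T([0,\kappa])$ has $\widehat Q(0)\otimes p\kappa$ as a $G_1\TT$-summand, and so has non-zero $G_1$-fixed points. Hence $T([0,\kappa])$ occurs once in $A$ if $\kappa=\gamma$, and does not occur otherwise.
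\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:3}}]
We have $\widehat N\equiv N\pmod2$ and $\kappa_{\widehat N}(\widehat c)=[0,\kappa_N(c)]$. So the gaps of $\widehat c$ are at least $2(p-1)\ge4$, and are congruent to $-2$ modulo $p$. In particular, every non-zero coefficient of $\lambda(\widehat c)$ equals $1$. For the nodes $\widehat c_j$ and $\widehat c_{j+1}$, the congruence \eqref{eq:CT} reads $g_j+2\equiv0$, where $g_j$ is the $j$th gap of $\widehat c$. For even $N$, the congruence involving the spin node reads $(g_k+2)/2\equiv0$. For odd $N$, Ford's last congruence reads $g_k+2\equiv0$; see \cite[Theorem 1(iii)]{Cav}. All of these hold, which proves the first assertion.

By Weyl's formula, $\ch\St_1\cdot\chi(\gamma)^{[1]}=\chi((p-1)\rho+p\gamma)$. So the product defining the $b(d,e)$ equals $(\ch\St_1)^2\chi(\kappa_N(d))^{[1]}$. Its weights have coordinates in $\widehat N/2+\Z$ and norm at most $\widehat N/2$. Its constituents are therefore indeed of the form $\chi(\kappa_{\widehat N}(e))$ with $e\in C_{k,\widehat N}$. Now \eqref{eq:char}, Lemma \ref{lem:inflate}, and \eqref{eq:char} again give
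$$a_N(c,d)=\ell_{\kappa_N(c)}\big(\chi(\kappa_N(d))\big)=\sum_eb(d,e)\,\ell_{\kappa_{\widehat N}(\widehat c)}\big(\chi(\kappa_{\widehat N}(e))\big)=\sum_eb(d,e)\,a_{\widehat N}(\widehat c,e),$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:all}}]
Theorem \ref{thm:3}, with $N$ even, gives $\ch L(\lambda)$ for every dominant spin weight $\lambda$ in type $D$. If $\lambda$ is not a spin weight, then for large $t$ the module $L(\lambda)\otimes L(\omega)^{[t]}$ is irreducible and its highest weight is a spin weight. Dividing by the known character of $L(\omega)^{[t]}$ gives $\ch L(\lambda)$. This settles type $D$. Type $A$ follows, because by Smith's theorem \cite{Smi} the irreducible characters of a Levi subgroup are truncations of those of the ambient group.

For type $B_k$, the numbers $a_N(c,d)$ with $N$ even are the numbers $\ell_\kappa(\chi(\gamma))$ for all dominant $\kappa,\gamma$ with integer coordinates. Inverting this unitriangular matrix gives $\ch T(\kappa)$ for all such $\kappa$. Let $r$ be $p$-restricted, and take $s$ as in Section \ref{sec:prelim}. Put $\nu=(p^s-1)\rho+p^s\delta$, with $\delta\in\{0,\omega\}$ chosen so that $[r,\nu]$ has integer coordinates. By Lemma \ref{lem:stable},
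$$\ch T([r,\nu])=\ch\widehat Q(r)\cdot\chi(\nu)^{[1]}.$$
So the characters of all the $\widehat Q(r)$ are determined. By Brauer--Humphreys reciprocity \cite[II.11.4]{Jan}, they determine the irreducible characters of $G$ through a finite recursion, as explained in \cite[Section 4]{Sob}.
\end{proof}

\end{document}
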